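\documentclass[10pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\U}{{\rm U}}
\newcommand{\p}{\mathbf p}
\newcommand{\Ann}{\operatorname{Ann}}
\begin{document}
\title[The Robinson-Schensted algorithm with a wall]{Primitive ideals of classical Lie algebras and superalgebras at infinity and the Robinson-Schensted algorithm with a wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a closed formula for the annihilator of every simple highest weight module over $\gl(\infty)$, $\mathfrak o(\infty)$ and $\mathfrak{sp}(\infty)$, for every splitting Borel subalgebra. Three rewriting rules extend the formula to the finitary general linear and orthosymplectic Lie superalgebras. An algorithm for $\mathfrak{sl}(\infty)$ was found earlier by Penkov and Petukhov.

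{\bf AMS Classification 2020:} 17B65, 17B35, 05E10, 16D60.
\end{abstract}
\maketitle

\section{Background results}

By Duflo's Theorem, the primitive ideals in the enveloping algebra of a finite-dimensional simple Lie algebra are the annihilators of its simple highest weight modules. A.~Joseph~\cite{Jo} showed that for $\mathfrak{sl}(n)$ the Robinson-Schensted algorithm decides when two such annihilators coincide. The orthogonal and symplectic cases are subtler, and were settled by D.~Barbasch and D.~Vogan~\cite{BV}. There one applies the algorithm to a doubled sequence $(x_1,\dots,x_n,-x_n,\dots,-x_1)$, and different tableaux may give the same ideal. Doubled sequences also underlie the recent algorithms for the associated variety of an annihilator~\cite{BMW,BJL}.

The primitive ideals of the three finitary Lie algebras are classified as well. Building on work of A.~Zhilinskii, I.~Penkov and A.~Petukhov proved that the nonzero primitive ideals of $\U(\mathfrak{sl}(\infty))$ correspond to quadruples $(r,g,X,Y)$ of two nonnegative integers and two Young diagrams~\cite{PP3}. For $\mathfrak o(\infty)$ and $\mathfrak{sp}(\infty)$ the integrable primitive ideals are listed in~\cite{PP2}, and A.~Fadeev~\cite{F} completed the classification over $\mathbb C$:

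{\it The nonzero primitive ideals of $\U(\mathfrak o(\infty))$, and those of $\U(\mathfrak{sp}(\infty))$, correspond to triples $(r,g,X)$ with $r\in\Z_{\ge0}$, $g\in\frac12\Z_{\ge0}$ and $X$ a Young diagram.}

Finding the parameters of the annihilator of a given module is a separate problem. For simple highest weight modules over all three Lie algebras, the papers~\cite{PP1,PP2} determine when the annihilator is nonzero. For $\mathfrak{sl}(\infty)$, the main theorem of~\cite{PP4} computes the quadruple by an infinite Robinson-Schensted algorithm. Annihilators are also known for bounded weight modules~\cite{GP} and for a further class of integrable $\mathfrak{sl}(\infty)$-modules~\cite{C}. Bounded weight modules over finitary Lie superalgebras are studied in~\cite{GPS}.

To our knowledge, the problem has remained open for general highest weight modules over $\mathfrak o(\infty)$, $\mathfrak{sp}(\infty)$ and the superalgebras. The introduction to~\cite{PP2} notes the absence of a formula even for the rank of the annihilator.

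\section{The goal of this paper}

We extend~\cite[Theorem~7.1]{PP4} to $\gl(\infty)$, $\mathfrak o(\infty)$, $\mathfrak{sp}(\infty)$ (Theorem~\ref{Tmain}), and to all infinite-dimensional finitary Lie superalgebras $\gl(m|n)$ and $\mathfrak{osp}(m|2n)$, $m,n\le\infty$ (Theorem~\ref{Tsuper}). For Lie algebras the answer is a closed formula: the parameters are read off from the longest decreasing subsequences of finitely many explicit sequences. As an application, we list for each splitting Borel subalgebra the annihilators of its simple highest weight modules (Corollary~\ref{Crange}). The two theorems do not rely on the classification of primitive ideals.

From~\cite{PP4} we take the idea of pushing the entries bumped by the Robinson-Schensted algorithm towards infinity and then passing to a Zariski closure. Two further ingredients are needed. In types $B,C,D$ a sequence ends at a ``wall'', where bumping can stop before the weight is dominant. We show that moves of rank at most two always restart it, and we find an invariant which counts the bumps. For superalgebras, we show that parities are irrelevant inside an infinite interval on which the weight is constant, and that each remaining odd coordinate can be traded for an interval of even ones.

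\section{Preliminaries}

\subsection{Notation}
The base field $\F$ is algebraically closed of characteristic $0$, and ideals are two-sided. We write $a>_\Z b$ if $a-b\in\Z_{>0}$, and similarly $a\ge_\Z b$. A Young diagram $X$ has row lengths $X_1\ge X_2\ge\dots$, of which $\ell(X)$ are nonzero.

Let $\Theta$ be a countably infinite set. In type $A$, the spaces $V$ and $V_*$ have dual bases $v_i$ and $v_i^*$, $i\in\Theta$, and $\g=V\otimes V_*=\gl(\infty)$. In types $B,C,D$, the space $V$ has the basis $v_i,v_i^*$, together with a vector $v_0$ in type $B$. It carries a form pairing $v_i$ with $v_i^*$ and $v_0$ with itself, skew in type $C$ and symmetric otherwise. Then $\g$ is the corresponding Lie algebra $\mathfrak{sp}(\infty)$ or $\mathfrak o(\infty)$. A subset $S\subset\Theta$ defines a subalgebra $\g(S)$ of the same type, and a subalgebra $\gl(S)\subset\g(S)$ with basis $e_{ij}$. We put $\g(n):=\g(\{1,\dots,n\})$.

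A total order $\prec$ on $\Theta$ defines a Borel subalgebra. Its roots are $\varepsilon_i-\varepsilon_j$ for $i\prec j$, and those of $\varepsilon_i+\varepsilon_j$, $\varepsilon_i$, $2\varepsilon_i$ which are roots of $\g$. Up to an automorphism, every splitting Borel subalgebra has this form, see~\cite{PP2}. For $f:\Theta\to\F$, let $L(f)$ be the simple module with highest weight $e_{ii}\mapsto f(i)$, and let $I(f):=\Ann L(f)$. For $\lambda\in\F^n$ we similarly have the $\g(n)$-module $L(\lambda)$ and its annihilator $I(\lambda)$. Put
$$\rho_n:=(n-1+\delta,\dots,1+\delta,\delta),\qquad \delta=0,\tfrac12,1,0\ \text{ in types }A,B,C,D\text{ respectively}.$$

We call $\mu\in\F^n$ {\it dominant} if $\mu_1\ge_\Z\dots\ge_\Z\mu_n$ and, outside type $A$, $\mu_n\in\frac12\Z$ with $\mu_n\ge0$ in types $B,D$ and $\mu_n\ge-\frac12$ in type $C$. Then $L(\mu)$ is finite dimensional, except in the {\it metaplectic} case of type $C$ with $\mu_n\notin\Z$. We use two standard facts about a dominant $\mu$, see~\cite{Ja1,Ja2}. First, $I(\mu)$ is the unique maximal ideal with its central character. Second, ${\rm ch}\,L(\mu)$ is given by Weyl's formula with the sum taken over the integral Weyl group. In the metaplectic case that group has type $D_n$, so that, with $z_i=e^{\varepsilon_i}$,
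\begin{equation}\label{Emeta}
{\rm ch}\,L(\mu)={\rm ch}\,L_{\mathfrak o(2n)}(\mu_1+1,\dots,\mu_n+1)\cdot\prod_i(z_i^{-1}+z_i^{-3}+\dots).
\end{equation}

If $v$ is the highest weight vector of $L(\lambda)$, we denote by $\varphi_\lambda(u)$ the coefficient of $v$ in $uv$. It is polynomial in $\lambda$. We define $\varphi_f$ in the same way. Its restriction to $\U(\g(S))$ is $\varphi_{f|_S}$.

\begin{lemma}\label{Llevi}
a) An ideal $J$ annihilates $L(\lambda)$ if and only if $\varphi_\lambda(J)=0$, and likewise for $L(f)$.

b) Let $\g(n)=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u$ be a standard parabolic decomposition, and let $\pi:\U(\g(n))\to\U(\mathfrak l)$ be the projection along $\mathfrak u^-\U(\g(n))+\U(\g(n))\mathfrak u$. Then $J$ annihilates $L(\lambda)$ if and only if $\pi(J)$ annihilates the simple $\mathfrak l$-module with highest weight $\lambda$.
\end{lemma}
\begin{proof}
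The submodule $JL(\lambda)=Jv$ is zero or all of $L(\lambda)$, which gives a). Part b) follows, since $\pi(J)$ is an ideal of $\U(\mathfrak l)$ and $\varphi_\lambda=\varphi_\lambda\circ\pi$.
\end{proof}

\subsection{Admissible interchanges and wall moves}
As in~\cite{PP4}, the {\it admissible interchanges} are the following operations on consecutive terms of a sequence:

(M1) $(a,b)\leftrightarrow(b,a)$ if $a-b\notin\Z$;

(M2) $(z,a,b)\leftrightarrow(z,b,a)$ if $a\ge_\Z z>_\Z b$, and $(a,b,z)\leftrightarrow(b,a,z)$ if $a>_\Z z\ge_\Z b$.

\noindent We call $z$ the {\it witness}. In types $B,C,D$, let $\gamma$ be one of the cosets $\Z$, $\frac12+\Z$. We call $\gamma$ {\it soft} in type $D$, and in type $C$ if $\gamma=\frac12+\Z$. Otherwise $\gamma$ is {\it hard}. The {\it wall moves} act on the last two terms $a,b\in\gamma$ of a sequence:

(W0) $(a,b)\to(a,-b)$ if $\gamma$ is soft;

(W1) $(a,b)\to(b,a)$ if $\gamma$ is hard and $a>0\ge b$;

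(W2) $(a,b)\to(a,-b)$ if $\gamma$ is hard and $0\ge a>b$.

\noindent A {\it move} is an admissible interchange or a wall move.

\begin{lemma}\label{Lmoves}
Let $\lambda'+\rho_n$ be obtained from $\lambda+\rho_n$ by a move other than (W0) in type $D$. Then $I(\lambda)=I(\lambda')$.
\end{lemma}
\begin{proof}
The move is a simple reflection $s$. By Lemma~\ref{Llevi}b) we may work in a Levi subalgebra of semisimple rank one for (M1), (W0), and two for the other moves. In rank one the weight is nonintegral. Both modules are then Verma modules with the same central character, so their annihilators coincide.

In rank two the weight $x=\lambda+\rho_n$ is integral. By inspection, each of $x$ and $sx\ne x$ is positive on exactly one of the two simple coroots. Write $x=wx_+$, with $x_+$ in the closed dominant chamber and $w$ as long as possible. The corresponding element for $sx$ is $sw$. Neither $w$ nor $sw$ is the identity or the longest element of the dihedral Weyl group. Hence their unique reduced expressions end in the same letter, that is, they lie in one left cell. Therefore $L(w\rho-\rho)$ and $L(sw\rho-\rho)$ have the same annihilator, see~\cite{BJ,Ja2}. Translation from $\rho$ to $x_+$ takes these modules to $L(x-\rho)$ and $L(sx-\rho)$, and preserves equality of annihilators~\cite{Ja2}.
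\end{proof}

\subsection{The ideals $I(\p)$}\label{SSid}
In type $A$, a {\it parameter} is a tuple $\p=(r,g,X,Y;\tau)$, where $r,g\in\Z_{\ge0}$, $\tau\in\F$, and $X,Y$ are Young diagrams. We set
$$I(\p):=\Ann\big({\rm S}(V)^{\otimes r}\otimes\Lambda(V)^{\otimes g}\otimes S_X(V)\otimes S_Y(V_*)\otimes\F_\tau\big),$$
where $S_X$ is the Schur functor and $\F_\tau$ is the character $\tau\cdot{\rm tr}$. In types $B,C,D$, a parameter is a triple $\p=(r,g,X)$ with $g\in\frac12\Z_{\ge0}$, and
$$I(\p):=\Ann\big({\rm S}(V)^{\otimes r}\otimes\Lambda(V)^{\otimes\lfloor g\rfloor}\otimes S_X(V)\otimes R^{\otimes2(g-\lfloor g\rfloor)}\big).$$
Here $R$ is a faithful module over the Clifford algebra of $V$ (the Weyl algebra in type $C$), on which $\g$ acts by quadratic elements. The choice of $R$ is irrelevant, because the annihilator of a tensor product depends only on the annihilators of the factors. These ideals, intersected with $\U(\mathfrak{sl}(\infty))$ in type $A$, are the ones in the classifications of Section~1.

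Put $\kappa:=g+\tau$ in type $A$, $\kappa:=g-1$ in type $C$ with $g\notin\Z$, and $\kappa:=g$ otherwise. Let $Q_k$ be the set of dominant $\mu\in(\kappa+\Z)^k$ such that $\mu_i\le\kappa+X_i$ and, in type $A$, $\mu_{k+1-i}\ge\tau-Y_i$ for all $i$. Put
$$\mu^K:=(\kappa+X_1,\dots,\kappa+X_K,\ [\tau-Y_K,\dots,\tau-Y_1]).$$
Here and below, terms in square brackets are present in type $A$ only.

\begin{lemma}\label{Lbranch}
a) For $n\gg0$, the ideal $I(\p)\cap\U(\g(n))$ is an intersection of ideals $I(\nu)$ with $\nu\in\F^r\times Q_{n-r}$, where in type $D$ the sign of $\nu_n$ may be changed.

b) If $\mu\in Q_k$ and $K\ge2k$, then $L(\mu)$ is a $\g(k)$-subquotient of $L(\mu^K)$.
\end{lemma}
\begin{proof}
a) Over $\g(n)$, the module $V$ is the sum of the natural module $V_n$ and a trivial module. In type $D$ we read last coordinates as their absolute values. By the Littlewood-Richardson rule and Littlewood's restriction rule, the highest weights $\mu$ of $S_X(V)\,[\otimes S_Y(V_*)]$ satisfy $\mu_i\le X_i$ [and $\mu_{n+1-i}\ge-Y_i$]. Tensoring with $\Lambda(V_n)$ raises each coordinate by at most $1$, and tensoring with a spinor module by at most $\frac12$. By the Pieri rules (see~\cite{O} for types $B,C,D$), the highest weights $\nu$ of $L(\mu)\otimes{\rm S}(V_n)$ satisfy $\nu_{i+1}\le\mu_i$. In type $A$ these operations lower no coordinate. This proves a) outside the metaplectic case.

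In that case it remains to tensor a finite-dimensional $L(\mu)$ with the Shale-Weil module, whose character is $\prod_i(z_i^{1/2}-z_i^{-1/2})^{-1}$; cf.~\cite{BHL}. Put $m:=\mu+\rho_n$. The character of the product, multiplied by the Weyl denominator, equals
$$\det\left(\frac{z_i^{m_j}-z_i^{-m_j}}{z_i^{1/2}-z_i^{-1/2}}\right)=\sum_x\det\big(z_i^{x_j}+z_i^{-x_j}\big),$$
as one sees by subtracting consecutive columns. The sum runs over $x\in(\frac12+\Z)^n$ with $m_1>x_1>m_2>\dots>m_n>x_n>0$. So the composition factors are $L(x-\rho_n)$ and $L(x'-\rho_n)$, where $x'$ is $x$ with the last sign changed. Any two of them differ in central character or in their weights modulo the root lattice, so the product is semisimple. Finally, $(x-\rho_n)_i\le\mu_i-\frac12$, and $I(x'-\rho_n)=I(x-\rho_n)$ by Lemma~\ref{Lmoves}.

b) We use the classical branching rules~\cite[Chapter~8]{GW}. In type $A$, the module $L(\mu)$ occurs as soon as $\mu^K_i\ge\mu_i\ge\mu^K_{i+2K-k}$ for all $i$, and this is the definition of $Q_k$. In types $B,C,D$, let $\nu,\nu'$ be dominant weights of lengths $n,n-1$ with coordinates in $\kappa+\Z$. A finite-dimensional $L(\nu)$ contains $L(\nu')$ whenever $\nu_i\ge\nu_i'\ge\nu_{i+2}$, undefined terms being ignored. Apply this to the weights $(\max(\mu_i,\mu^K_{i+2j}))_{i\le K-j}$ for $j=0,\dots,K-k$.

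The metaplectic case follows from type $D$. Indeed, by~(\ref{Emeta}), the character of each joint eigenspace of $e_{ii}$, $i\le K-k$, in $L(\mu^K)$ is a finite sum of characters of metaplectic $\g(k)$-modules. Every constituent given by the type $D$ rule appears in some eigenspace.
\end{proof}

\subsection{Tame functions}
\begin{definition}
A function $f:\Theta\to\F$ is {\it locally constant} if there is a partition
$$A_0\prec B_1\prec A_1\prec\dots\prec B_q\prec A_q$$
of $\Theta$ into finite, possibly empty, sets $A_i$ and infinite {\it blocks} $B_i$, such that $f$ has a constant value $c_i$ on $B_i$. It is {\it tame} if moreover $c_i-c_j\in\Z$ for all $i,j$ and, outside type $A$, $c_i\in\frac12\Z$.
\end{definition}
By~\cite{PP1,PP2}, $I(f)\ne0$ only if $f$ is tame. Proposition~\ref{Ptame} below gives a short proof which covers superalgebras too. We record a locally constant function by the {\it word}
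$$f(A_0)\,c_1^\infty\,f(A_1)\dots c_q^\infty\,f(A_q).$$
Replacing each $c_i^\infty$ by $m$ copies of $c_i$ gives a finite sequence $f^{(m)}$.

\section{Robinson-Schensted algorithm with a wall}

\begin{definition}
A {\it string} is a sequence $u$ in $\F$, infinite to the left, to the right, or both, such that $u_{i+1}=u_i-1$ for almost all $i$ and almost all terms are congruent modulo $\Z$. {\it Decreasing} means decreasing with respect to $>_\Z$. A {\it chain} in $u$ is a decreasing subsequence which omits finitely many terms, and the number of omitted terms is its {\it colength}. The {\it defect} $d(u)$ is the least colength of a chain.

If $u$ has a last term, $M_j(u)$ is the greatest last term of a chain of colength at most $d(u)+j-1$. If $u$ has a first term, $m_j(u)$ is the least first term of such a chain.
\end{definition}

The next two subsections adapt Schensted's description of the first row of a tableau~\cite{Sch} to the infinite algorithm of~\cite{PP4}.

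\subsection{Left-infinite and two-sided cases}
\begin{lemma}\label{Linv}
Admissible interchanges preserve $d$ and $M_j$.
\end{lemma}
\begin{proof}
A chain survives an interchange unless it contains both interchanged terms. In that case they stand in the order $a>_\Z b$, the interchange is (M2), and the witness $z$ is not in the chain. Replace $a$ by $z$ if $z$ is on the left, and $b$ by $z$ if $z$ is on the right. We get a chain in the new string with the same colength and with a last term, if any, which is no smaller. Since interchanges are reversible, the claim follows.
\end{proof}

We say that $u$ {\it sheds $t$ and leaves $u'$} if, for every place sufficiently far to the left, admissible interchanges transform $u$ into the string $u'$ with $t$ inserted at that place. The least colength of a chain through the inserted term tends to infinity as the place recedes: either there is no such chain, or it must omit all later terms which are $\ge_\Z t$. Hence
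\begin{equation}\label{Eshed}
d(u')=d(u)-1.
\end{equation}

\begin{lemma}\label{Lshed}
A string which is infinite to the left and not decreasing sheds a term.
\end{lemma}
\begin{proof}
Write $u=(w,a,\dots)$, where $w$ is the longest decreasing initial segment. If $a$ is not congruent to the terms of $w$, then (M1) moves $a$ arbitrarily far to the left. Otherwise let $t$ be the leftmost term of $w$ with $a\ge_\Z t$. Using left witnesses, move $a$ to the left until it follows $t$. Using right witnesses, the first of which is $a$, move $t$ arbitrarily far to the left.
\end{proof}

We say that $u$ {\it reduces to $v$ with $k$ free terms} if there are $t_1,\dots,t_k$ such that finitely many moves transform $u$ into $v$ with these terms inserted, with the following freedom. The term $t_1$ may be put at any sufficiently remote place; once this is fixed, $t_2$ may be put at any place sufficiently far beyond it; and so on. Wall moves are allowed only in Subsection~\ref{SSwall}.

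If $u$ sheds $t$ and leaves a string which reduces to $v$ with $k$ free terms, then $u$ reduces to $v$ with $k+1$ free terms. Indeed, it suffices to put $t$ beyond the finitely many places involved in the later moves.

\begin{proposition}\label{Pleft}
A string $u$ which is infinite to the left reduces to a decreasing string $v$ with $d(u)$ free terms. If $u$ has a last term, then $v=(\dots,M_2(u),M_1(u))$.
\end{proposition}
\begin{proof}
The first claim follows from Lemma~\ref{Lshed} and~(\ref{Eshed}) by induction. Given $j$, put the free terms so far away that no chain of colength at most $d(u)+j-1$ contains one. Such chains are then the chains of colength at most $j-1$ in $v$. Now apply Lemma~\ref{Linv}.
\end{proof}

\subsection{Right-infinite case}
Reversing a sequence and changing all signs takes admissible interchanges to admissible interchanges, and chains to chains. This gives the following.

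\begin{proposition}\label{Pright}
A string $u$ with a first term reduces to the decreasing string $(m_1(u),m_2(u),\dots)$ with $d(u)$ free terms, inserted far to the right.\qed
\end{proposition}

\subsection{The wall}\label{SSwall}
Let the type be $B$, $C$ or $D$. Let $u=(\dots,u_{-2},u_{-1})$ be a string with almost all terms in $\gamma\in\{\Z,\frac12+\Z\}$. Its double
$$\hat u:=(\dots,u_{-2},u_{-1},-u_{-1},-u_{-2},\dots)$$
is a two-sided string. We define the {\it wall defect}
$$\hat d(u):=\begin{cases}\lfloor d(\hat u)/2\rfloor&\text{if $\gamma$ is soft},\\ \lceil d(\hat u)/2\rceil&\text{if $\gamma$ is hard}.\end{cases}$$
We call $u$ {\it terminal} if it is decreasing and $u_{-1}\ge0$ for soft $\gamma$, or $u_{-1}>0$ for hard $\gamma$. This says that the last $n$ terms of $u$ have the form $\mu+\rho_n$ with $\mu$ dominant, for all $n$. A terminal string has wall defect $0$.

\begin{lemma}\label{Lwall}
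The wall defect is preserved by admissible interchanges, and by wall moves applied to decreasing strings. Shedding a term lowers it by $1$.
\end{lemma}
\begin{proof}
An interchange in $u$ induces two interchanges in $\hat u$. Shedding lowers $d(\hat u)$ by $2$, by the argument for~(\ref{Eshed}). Now let $u$ be decreasing, so that all its terms lie in $\gamma$.

(W0). Let $b>0$, and let $d,d'$ be the defects of the doubles with central terms $(b,-b)$ and $(-b,b)$ respectively. Clearly $d\le d'\le d+1$. If $d'=d+1$, an optimal chain in the first double contains both central terms. Its two halves are then separately optimal, so by symmetry they have equal colength and $d$ is even. Thus $\lfloor d/2\rfloor=\lfloor d'/2\rfloor$.

(W2). The double changes by $(a,b,-b)\to(a,-b,b)$. This is (M2), since $-b\ge a>b$.

(W1). Put $d:=d(\hat u)$. Insert $0$ at the centre of $\hat u$, and let $d_0$ be the defect of the resulting sequence with respect to the usual order on $\mathbb Q$. Then $d\le d_0\le d+1$. If $d_0=d$, an optimal chain contains the central $0$, and $d_0$ is even as above. Hence $\lceil d/2\rceil=\lfloor d_0/2\rfloor$. The move acts by
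$$(a,b,0,-b,-a)\to(b,a,0,-b,-a)\to(b,a,0,-a,-b).$$
Both steps are of the form (M2) for the usual order, with witness $0$. By the proof of Lemma~\ref{Linv} they preserve $d_0$.
\end{proof}

\begin{proposition}\label{Pwall}
The string $u$ reduces to a terminal string with $\hat d(u)$ free terms.
\end{proposition}
\begin{proof}
Suppose that $u$ is decreasing but not terminal. If $\gamma$ is hard, one of (W1), (W2) applies, and the result is not decreasing. If $\gamma$ is soft, (W0) makes the last term positive, so the result is terminal or not decreasing. Thus, after at most one wall move, any $u$ is terminal or sheds a term. Induction on $\hat d(u)$, using Lemma~\ref{Lwall}, completes the proof.
\end{proof}

\section{An attribute of an ideal in $\U(\g)$}

Let $I\subset\U(\g)$ be an ideal. A bijection between finite sets $F,F'\subset\Theta$ is induced by an inner automorphism of $\g(F\cup F')$, and inner automorphisms preserve ideals. Hence all the ideals $I\cap\U(\g(F))$ with $|F|=n$ are identified with a single ideal $I_n\subset\U(\g(n))$. We put
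$$H_n(I):=\{\lambda\in\F^n\mid I_n\subset I(\lambda)\},\qquad H(I):=\bigsqcup_nH_n(I).$$
These sets take the place of the varieties of central characters used in~\cite{PP4}.

\begin{lemma}\label{LH}
a) $H_n(I)$ is Zariski closed, and $H(I)$ is closed under taking subsequences.

b) $I\subset I(f)$ if and only if $f|_F\in H(I)$ for all finite $F\subset\Theta$.

c) If $\lambda+\rho_n$ and $\lambda'+\rho_n$ differ by a move, then $\lambda\in H(I)$ if and only if $\lambda'\in H(I)$.

d) If $\lambda\in H_n(I)$, $\nu$ is dominant, and $\nu+\rho_n$ is a permutation of $\lambda+\rho_n$, then $\nu\in H_n(I)$.

e) $H_n(\Ann M)+H_n(\Ann M')\subset H_n(\Ann(M\otimes M'))$ for any $\g$-modules $M,M'$.

f) If $t\in\F^r$, $(t,\nu)\in H_{r+n}(I)$, and $L(\mu)$ is a $\g(k)$-subquotient of $L(\nu)$, then $(t,\mu)\in H_{r+k}(I)$.
\end{lemma}
\begin{proof}
Parts a) and b) follow from Lemma~\ref{Llevi}a). Part c) is Lemma~\ref{Lmoves}, except for (W0) in type $D$. That move twists $L(\lambda)$ by the automorphism $v_n\leftrightarrow v_n^*$. This is the restriction of an inner automorphism of $\g(n+1)$, so it preserves $I_n$.

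Part d) holds because $I(\nu)$ is the unique maximal ideal with its central character. In e), let $\lambda,\lambda'$ belong to the two sets on the left. An element of $\U(\g(n))$ which kills $M\otimes M'$ kills $L(\lambda)\otimes L(\lambda')$, and hence its subquotient $L(\lambda+\lambda')$.

For f), apply Lemma~\ref{Llevi}b) to $\mathfrak l=\gl(1)^r\oplus\g(n)$. The projection $\pi$ restricts to the analogous projection for $\gl(1)^r\oplus\g(k)\subset\g(r+k)$. So $\pi(I_{r+k})$ kills $\F_t\otimes L(\nu)$, and therefore $\F_t\otimes L(\mu)$.
\end{proof}

Let $\omega(p,s):=(-1,\dots,-1,s,0,\dots,0)$, with $s\in\F$ at place $p$. The next lemma plays the role which~\cite[Lemma~5.4]{PP1} plays in~\cite{PP4}.

\begin{lemma}\label{Lupper}
Let $\nu\in(\kappa+\Z)^n$ be dominant, with $\nu_1\le\kappa$ [and $\nu_n\ge\tau$], and let $n\ge\ell(X)\,[+\ell(Y)]$. Then, for all $p_j$ and $s_j$,
$$\nu+(X_1,\dots,X_n)\ [-(Y_n,\dots,Y_1)]+\sum_{j=1}^r\omega(p_j,s_j)\in H_n(I(\p)).$$
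\end{lemma}
\begin{proof}
The weight $\nu$ is the sum of $\lfloor g\rfloor$ weights of the form $(1,\dots,1,0,\dots,0)$ and a constant weight. The constant is $\tau$ in type $A$; otherwise it is $0$ for $g\in\Z$, and $\frac12$ (types $B,D$) or $-\frac12$ (type $C$) for $g\notin\Z$. These summands are highest weights of $\g(n)$ in $\Lambda(V)$, in $\F_\tau$, and in the spinor or Shale-Weil module. The terms with $X$ and $Y$ are highest weights in the Schur functors. By Lemma~\ref{LH}e), it remains to show that $\omega(p,s)\in H_n(\Ann{\rm S}(V))$.

Order the basis $y_1,y_2,\dots$ of $V_n$ so that it begins with $v_1,\dots,v_n$ and the Borel subalgebra is upper triangular. The algebra $\U(\g(n))$ acts on ${\rm S}(V_n)$ through the Weyl algebra in $y_a,\partial_a$, which acts faithfully. Hence $(\Ann{\rm S}(V))_n$ kills every module over this Weyl algebra. A suitable tensor product of one-variable modules contains a vector $v\ne0$ with $y_av=0$ for $a<p$, $y_p\partial_pv=sv$, and $\partial_av=0$ for $a>p$. It is killed by $y_a\partial_b$ for all $a<b$, and has weight $\omega(p,s)$.
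\end{proof}

\begin{lemma}\label{Llower}
Suppose that, for all $K\gg0$ and all $s\in\F^r$, the set $H(I)$ contains
$$\lambda^K(s):=(\kappa+X_1-r,\dots,\kappa+X_K-r,\ s_1,\dots,s_r,\ [\tau-Y_K,\dots,\tau-Y_1]).$$
Then $I\subset I(\p)$.
\end{lemma}
\begin{proof}
The sequence $\lambda^K(s)+\rho$ is $\mu^K+\rho$ with $r$ arbitrary terms inserted. By Lemma~\ref{LH}d), $H(I)$ contains every dominant weight $(t,\mu^K)$ with $t\in\F^r$. Such $t$ are Zariski dense, so $\F^r\times\{\mu^K\}\subset H(I)$. Lemmas~\ref{Lbranch}b) and~\ref{LH}f) give $\F^r\times Q_k\subset H(I)$ for all $k$. We conclude by Lemma~\ref{Lbranch}a), using Lemma~\ref{LH}c) for the sign change in type $D$.
\end{proof}

\section{The main result for Lie algebras}

Let $f$ be a tame function. We attach a string to each of the sets $A_0,\dots,A_q$:
\begin{align*}
u^0&:=(f(A_0),c_1,c_1,\dots)-(1,2,3,\dots),\\
u^i&:=(\dots,c_i,c_i,f(A_i),c_{i+1},c_{i+1},\dots)+(\dots,1,0,-1,\dots),\qquad0<i<q,\\
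u^q&:=(\dots,c_q,c_q,f(A_q))+(\dots,2+\delta,1+\delta,\delta).
\end{align*}
In the second line the alignment of the two summands is immaterial. Put $r_i:=d(u^i)$, except that $r_q:=\hat d(u^q)$ in types $B,C,D$. Finally, put
$$r:=r_0+\dots+r_q,\qquad X_j:=m_j(u^0)+j+r_0-c_1,\qquad[Y_j:=c_q+r_q+j-1-M_j(u^q)].$$
By Propositions~\ref{Pleft} and~\ref{Pright}, the sequences $X_j$ and $Y_j$ are nonincreasing and eventually zero, so they define Young diagrams.

\begin{theorem}\label{Tmain}
Let $\prec$ be any total order on $\Theta$, and let $f$ be tame.

a) For $\g=\gl(\infty)$,
$$I(f)=I(r,\ c_1-c_q+r_1+\dots+r_{q-1},\ X,\ Y;\ c_q+r_q).$$

b) For $\g=\mathfrak o(\infty)$ or $\mathfrak{sp}(\infty)$,
$$I(f)=I(r,\ c_1+r_1+\dots+r_q+\epsilon,\ X),$$
where $\epsilon=1$ if $\g=\mathfrak{sp}(\infty)$ and $c_1\notin\Z$, and $\epsilon=0$ otherwise.
\end{theorem}

Intersecting the ideals in a) with $\U(\mathfrak{sl}(\infty))$ gives a closed form of~\cite[Theorem~7.1]{PP4}.

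\begin{proof}
Denote the asserted tuple by $\p$. In all cases $\kappa=c_1+r-r_0$, and in type $A$ we have $\tau=c_q+r_q$.

Apply Propositions~\ref{Pleft},~\ref{Pright} and~\ref{Pwall} to the strings $u^i$, and choose places for the $r$ free terms. Let $m$ be large compared with these choices, and let $N$ be the length of $f^{(m)}$. Near $A_i$, the sequence $f^{(m)}+\rho_N$ agrees with $u^i$ up to an additive constant, which is zero for $i=q$. So all the moves can be performed in $f^{(m)}+\rho_N$, and they do not reach the middle of any block. Call the result $\lambda+\rho_N$. By Lemma~\ref{LH}c), for every ideal $I$,
\begin{equation}\label{Eequiv}
f^{(m)}\in H(I)\iff\lambda\in H(I).
\end{equation}

Deleting the free terms from $\lambda+\rho_N$ leaves a sequence $\mu+\rho_{N-r}$ with $\mu$ dominant. Comparing $\rho_N$ with $\rho_{N-r}$, we see that

$(*)$ {\it a nonfree coordinate of $\lambda$ equals the corresponding coordinate of $\mu$ minus the number of free terms to its right.}

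\noindent Hence $\mu$ takes the value $\kappa$ in the middle of $B_1$ [and $\tau$ in the middle of $B_q$]. As $\mu$ is dominant, $g\ge0$ and $\p$ is a parameter. By Proposition~\ref{Pright}, up to the middle of $B_1$ we have
$$\mu_j=m_j(u^0)+j+r=\kappa+X_j.$$
In type $A$, Proposition~\ref{Pleft} shows likewise that, from the middle of $B_q$ on, the $j$th coordinate of $\mu$ from the end equals $M_j(u^q)-j+1=\tau-Y_j$.

We first prove that $I(\p)\subset I(f)$. Choose the places so that more than $\ell(X)$ terms precede all free terms [and more than $\ell(Y)$ terms follow them]. Let $p_1,\dots,p_r$ be their positions in $\lambda$. Extend $\mu$ to a dominant weight $\tilde\mu\in\F^N$ by repeating a neighbouring coordinate at each $p_j$. By $(*)$,
$$\lambda=\tilde\mu+\sum_j\omega(p_j,s_j)$$
for some $s_j\in\F$. The weight $\nu:=\tilde\mu-(X_1,\dots,X_N)\,[+(Y_N,\dots,Y_1)]$ is dominant, begins with $\kappa$ [and ends with $\tau$]. Lemma~\ref{Lupper} gives $\lambda\in H(I(\p))$. By~(\ref{Eequiv}), $f^{(m)}\in H(I(\p))$ for all large $m$, and Lemma~\ref{LH}a),~b) yields the inclusion.

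For the opposite inclusion, fix $K$. Choose the places so that at least $K$ terms precede all free terms [and at least $K$ terms follow them]. By~(\ref{Eequiv}), $\lambda\in H(I(f))$. Take the subsequence of $\lambda$ formed by the first $K$ coordinates, the free coordinates [and the last $K$ coordinates]. It lies in $H(I(f))$, and by $(*)$ it equals $\lambda^K(s)$ for some $s\in\F^r$.

The vector $s$ depends on the chosen places but not on $m$. Moving a free term one place further from its set $A_i$ changes its coordinate in $s$ by $+1$ if $i=0$, and by $-1$ otherwise. Thus the coordinates of $s$ can be chosen one after another, each from an infinite set depending on the previous choices. The resulting vectors $s$ are Zariski dense in $\F^r$. Hence $\lambda^K(s)\in H(I(f))$ for all $s$, and Lemma~\ref{Llower} gives $I(f)\subset I(\p)$.
\end{proof}

Let $a\le\infty$ be the number of elements of $(\Theta,\prec)$ with finitely many predecessors, and $b\le\infty$ the number with finitely many successors. A {\it cut} is a partition $\Theta'\prec\Theta''$ of $\Theta$ into two infinite sets.

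\begin{corollary}\label{Crange}
Fix the order $\prec$.

a) In types $B,C,D$, the ideal $I(r,g,X)$ equals some $I(f)$ if and only if $\ell(X)\le a$.

b) In type $A$, the ideal $I(r,g,X,Y;\tau)$ equals some $I(f)$ if and only if $\ell(X)\le a$, $\ell(Y)\le b$, and either $g=0$ or $\Theta$ has a cut.
\end{corollary}
\begin{proof}
The ideal $I(\p)$ is nonzero and determines $r,g,X$ [and $Y$], see~\cite{PP2,F}. This does not depend on $\F$, since the ideals in question are defined over $\mathbb Q$. So suppose that $f$ is tame, and put $k:=|A_0|\le a$. The terms of $u^0$ after the first $k$ form a chain of colength $k$ beginning with $c_1-k-1$. Hence $r_0\le k$ and $X_{k-r_0+1}=0$, which gives $\ell(X)\le a$. The bound for $Y$ is symmetric. If there is no cut, then $q=1$, and $g=0$ in type $A$.

Conversely, let the conditions hold. Let $f_0$ take the values $\kappa+X_j$ on the first $\ell(X)$ indices [and $\tau-Y_j$ on the last $\ell(Y)$ indices, counted from the end]. On the remaining indices let $f_0=\kappa$, except that in type $A$ with $g>0$ we let $f_0=\tau$ to the right of a cut. Pick distinct $p_1,\dots,p_r$ among these remaining indices and $s\notin\frac12\Z$. Put $f:=f_0+\sum_j\omega(p_j,s)$, regarding $\omega(p_j,s)$ as a function on $\Theta$. No chain contains a term coming from some $p_j$. Deleting these terms leaves decreasing strings, and a terminal one at the wall. So $r_i$ is the number of $p_j$ in $A_i$, and Theorem~\ref{Tmain} gives the required parameters.
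\end{proof}

Together with~\cite{F}, this shows that over $\mathbb C$ Duflo's Theorem holds for a splitting Borel subalgebra of $\mathfrak o(\infty)$ or $\mathfrak{sp}(\infty)$ exactly when $(\Theta,\prec)$ has an initial segment isomorphic to $\Z_{>0}$. The corresponding criterion for $\mathfrak{sl}(\infty)$ is in~\cite[Section~3]{PP1}.

\section{The main result for Lie superalgebras}

Now let each $i\in\Theta$ have a parity $|i|$, shared by $v_i$ and $v_i^*$. The vector $v_0$ is even, and in types $B,D$ the form is supersymmetric. We obtain the finitary superalgebras $\gl(m|n)$ in type $A$, and $\mathfrak{osp}(m|2n)$ in types $B,D$, with $m$ or $n$ infinite. Type $C$ is not needed in this section.

An order $\prec$ defines a Borel subalgebra as before. A function $f$ now stands for the weight $e_{ii}\mapsto(-1)^{|i|}f(i)$, so a constant function on $S$ is a character of $\gl(S)$. The definition of a tame function is unchanged. Lemma~\ref{Llevi}a) and Lemma~\ref{LH}a),~b) hold with the same proofs, provided that the terms of a finite sequence carry their parities.

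We define $I(\p)$ as in Subsection~\ref{SSid}, with the Schur functors, the trace and the Clifford algebra taken in the super sense. For any infinite $S\subset\Theta$,
\begin{equation}\label{Eres}
I(\p)\cap\U(\g(S))\ \text{ is the ideal $I(\p)$ of }\U(\g(S)).
\end{equation}
Indeed, for finite $F\subset S$, each tensor factor has the same annihilator in $\U(\g(F))$ whether it is formed over $S$ or over $\Theta$. For instance, $S_X(V)$ is in both cases a sum of copies of all $S_{X'}$, $X'\subset X$, of the natural $\g(F)$-module.

In the word of $f$ we put a bar over the values at odd indices of the sets $A_i$. We do not record the parities inside the blocks. Consider the following rules:

(R1) $a\ \overline b\leftrightarrow\overline{b-1}\ (a-1)$ if $a\ne b$, and $a\ \overline a\leftrightarrow\overline a\ a$;

(R2) $c^\infty\,\overline s\to c^\infty(c-1)^k$, where $k=s-c$ if $s\ge_\Z c$, and $k=\infty$ otherwise;

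(R3) $\overline s\,c^\infty\to(c+1)^kc^\infty$, where $k=c-s$ if $c\ge_\Z s$, and $k=\infty$ otherwise.

\noindent Rule (R1) brings a barred letter next to a block, and (R2) or (R3) removes it. So finitely many steps remove all bars, and they preserve tameness.

\begin{theorem}\label{Tsuper}
If $f$ is not tame, then $I(f)=0$. If $f$ is tame, then $I(f)=I(\p)$, where $\p$ is the parameter which Theorem~\ref{Tmain} assigns, in the same type, to any word without bars obtained from the word of $f$ by (R1)--(R3).
\end{theorem}

The proof rests on two lemmas. They are an elementary form of the principle that tensor modules at infinity do not depend on parity. That principle is due to V.~Serganova~\cite{Se}, and was used in~\cite{PP2} to match the ideals of $\U(\mathfrak o(\infty))$ and $\U(\mathfrak{sp}(\infty))$.

Let $E$ be the tensor algebra on the {\it letters} $v_i,v_i^*$ (and $v_0$ in type $B$). Supersymmetrization embeds the adjoint module $\U(\g)$ in $E$. Under this embedding, $\U(\g(S))$ consists of the elements of $\U(\g)$ which involve no index from $\Theta\setminus S$.

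\begin{lemma}\label{Lpol}
Let $\Theta=S\cup B$ with $S\cap B$ infinite. Every $\gl(B)$-submodule of $E$ or $E\otimes E$ is generated by its elements which involve no index from $\Theta\setminus S$.
\end{lemma}
\begin{proof}
Let an element $z$ of the submodule involve an index $a\notin S$. We may assume that $z$ is an eigenvector of $e_{aa}$. Then all monomials of $z$ with the largest number of letters of index $a$ contain the same number $k$ of letters $v_a$, and the same number $k'$ of letters $v_a^*$. Exchanging the roles of $v$ and $v^*$ if necessary, assume that $k>0$.

Choose $b\in S\cap B$ not occurring in $z$, and put
$$z_1:=e_{ba}z,\qquad z_2:=kz-e_{ab}z_1.$$
On $z$, the operator $e_{ba}$ only replaces a letter $v_a$ by $v_b$. The operator $e_{ab}$ is the sum of the superderivations $v_b\mapsto v_a$ and $v_a^*\mapsto\pm v_b^*$. Applied to $z_1$, the first of these returns each monomial of $z$ multiplied by its number of letters $v_a$. So all monomials of $z_1$ and $z_2$ have fewer than $k+k'$ letters of index $a$, and no new index outside $S$ appears. Since $kz=z_2+e_{ab}z_1$, induction eliminates $a$, and then the other indices outside $S$.
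\end{proof}

\begin{lemma}\label{Lpar}
a) For any infinite $S\subset\Theta$, an ideal $I\subset\U(\g)$ is generated by $I\cap\U(\g(S))$.

b) Let $f$ be constant on an interval $B$, and let $\Theta=S\cup B$ with $S\cap B$ infinite. Then $I(f)\cap\U(\g(S))=I(f|_S)$.
\end{lemma}
\begin{proof}
Part a) is Lemma~\ref{Lpol} with $B=\Theta$. In b), the inclusion $\subset$ is clear. Let $u\in I(f|_S)$ be homogeneous, and let $B'$ be $B$ without the indices occurring in $u$. Then $u$ supercommutes with $\gl(B')$. By Lemma~\ref{Lpol} applied to $\U(\g)\otimes\U(\g)$, the adjoint $\gl(B')$-module $\U(\g)u\U(\g)$ is generated by $\U(\g(S))u\U(\g(S))$. The functional $\varphi_f$ vanishes on the latter space.

Since $f$ is constant on $B$, the highest weight line of $L(f)$ is $\gl(B)$-stable, and so is the sum of the other weight spaces. Hence $\varphi_f$ vanishes on $[\gl(B),\U(\g)]$. It follows that $\varphi_f(\U(\g)u\U(\g))=0$, that is, $u\in I(f)$.
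\end{proof}

\begin{proposition}\label{Ptame}
If $I(f)\ne0$, then $f$ is tame.
\end{proposition}
\begin{proof}
Let $0\ne u\in I(f)$ have degree $k$, and let $y_1\dots y_{2k}$ be a monomial of its image in $E$. Choose letters $y_1',\dots,y_{2k}'$ with distinct indices in $\Theta$ which do not occur in $u$. In type $A$ we take them alternately from $V$ and $V_*$. For each $j$ there is a root vector which sends $y_j$ to $y_j'$ and kills all other letters except the one dual to $y_j'$.

Applying these $2k$ root vectors to $u$, we obtain $z\in I(f)$ whose monomials are permutations of $y_1'\dots y_{2k}'$, and this monomial itself occurs. Thus $z$ is a linear combination of products of $k$ supercommuting root vectors, indexed by perfect matchings of the new letters. The matching $\{y'_{2s-1},y'_{2s}\}_s$ has a nonzero coefficient. Let $v$ be the highest weight vector of $L(f)$.

Suppose that $f$ is not locally constant. Then there are indices $i_1\prec j_1\prec\dots\prec i_k\prec j_k$, not occurring in $u$, with $f(i_s)\ne f(j_s)$. Take $y'_{2s-1}=v_{j_s}$ and $y'_{2s}=v_{i_s}^*$. Every other matching joins some $v_{j_s}$ to another $v_{j_t}$, or to $v_{i_t}^*$ with $t>s$. Its product contains a positive root vector and kills $v$. So $zv$ is a nonzero multiple of $\prod_se_{j_si_s}v$. Applying $\prod_se_{i_sj_s}$ to this product gives $\pm\prod_s(f(i_s)-f(j_s))v\ne0$, a contradiction.

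So $f$ is locally constant. By Lemma~\ref{Lpar}b) we may enlarge the blocks so that each has infinitely many even indices. Suppose that $c_i-c_j\notin\Z$ for some $i<j$. Take letters of the same form as above, with even $i_s\in B_i$ and $j_s\in B_j$, and let $F$ be the set of these indices. Then $zv=z_0v$ for a nonzero polynomial $z_0$ in the $e_{j_si_t}$. The $\gl(F)$-module generated by $v$ is a quotient of a module induced from a character of a parabolic subalgebra with Levi part $\gl(k)\oplus\gl(k)$. No root of the nilradical is integral, so the induced module is simple. Hence $z_0v\ne0$, a contradiction.

If $2c_i\notin\Z$ in type $B$ or $D$, take all $2k$ letters of the form $v_a^*$ with even $a\in B_i$. The same argument applies to the parabolic subalgebra of $\g(F)$ with Levi part $\gl(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsuper}]
By Proposition~\ref{Ptame} we may assume that $f$ is tame. Reordering a block does not change $L(f)$. By Lemma~\ref{Lpar} and~(\ref{Eres}), adding indices of any parity to a block does not affect the validity of the equality $I(f)=I(\p)$. Two functions with the same word have a common enlargement. So the validity of this equality depends only on the word, and we may take all blocks to be even. For a word without bars it is then Theorem~\ref{Tmain}. It remains to show that each rule preserves its validity in both directions.

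Rule (R1) is the odd reflection in a simple root $\alpha=\varepsilon_i-\varepsilon_j$. It keeps the module, and replaces the highest weight $\lambda$ by $\lambda-\alpha$ if $f(i)\ne f(j)$, and by $\lambda$ otherwise~\cite[Section~1.4]{CW}. For the same reason, (R1) preserves each set $H(I)$.

Consider (R2) with $k<\infty$. Writing $c^\infty=c^\infty c^k$ and applying (R1) $k$ times, we turn $c^\infty\,\overline s$ into $c^\infty\,\overline c\,(c-1)^k$. The letter $\overline c$ can now be absorbed in the block.

Let $k=\infty$. Since $\overline c$ can be absorbed, it suffices to compare the words
$$w_1=P\,c^\infty\,\overline s\,P',\qquad w_2=P\,c^\infty\,\overline c\,(c-1)^\infty P'.$$
They have equally many barred letters, so we may realize them by two orders and two functions $f_1,f_2$ on one set with parity. We claim that, for an ideal $I$, each of the inclusions $I\subset I(f_1)$ and $I\subset I(f_2)$ is equivalent to
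\begin{equation}\label{Eodd}
P^{(m)}\,c^m\,\overline t\,(c-1)^m\,P'^{(m)}\in H(I)\quad\text{for all $m$ and all }t\in\F.
\end{equation}
By Lemma~\ref{LH}a),~b), condition~(\ref{Eodd}) implies both inclusions. Conversely, $j$ applications of (R1) give
$$c^{m+j}\,\overline s\ \to\ c^m\,\overline{s-j}\,(c-1)^j,\qquad c^m\,\overline c\,(c-1)^{m+j}\ \to\ c^{m+j}\,\overline{c+j}\,(c-1)^m,$$
where the first uses $s-c\notin\Z_{\ge0}$. Passing to subsequences for $j\ge m$, we see that either inclusion gives the membership in~(\ref{Eodd}) for infinitely many $t$. By Zariski closedness it holds for all $t$. This proves the claim, and so $I(f_1)=I(f_2)$.

Rule (R3) is treated in the same way, with left and right exchanged.
\end{proof}

\section{Examples}

\subsection{}
Let $f$ be a negative constant $c\in\frac12\Z$. The double of $u^1$ has defect $-2c$, $-2c-1$, $-2c+1$ in types $B,C,D$ respectively. Hence
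$$I(f)=I(\lceil-c\rceil,\ c+\lceil-c\rceil,\ \emptyset)\ \text{ for }\mathfrak o(\infty),\qquad I(f)=I(\lfloor-c\rfloor,\ -c-\lfloor-c\rfloor,\ \emptyset)\ \text{ for }\mathfrak{sp}(\infty).$$
For $\mathfrak{sp}(\infty)$ and $c=-\frac12$ we recover the annihilator $I(0,\frac12,\emptyset)$ of the Shale-Weil module.

\subsection{}
In type $D$, consider the word $0\ 3\ 0^\infty\,\alpha\ 1^\infty\,(-2)$ with $\alpha\notin\Z$. Then
$$u^0=(-1,1,-3,-4,\dots),\qquad u^1=(\dots,2,1,\alpha,0,-1,\dots),\qquad u^2=(\dots,3,2,-2).$$
We find $r_0=r_1=r_2=1$, $m_1(u^0)=-1$ and $m_2(u^0)=-3$. Therefore $I(f)=I(3,2,(1))$.

\subsection{}
In type $C$, consider the word $0^\infty(-3)(-3)$. The string $u^1=(\dots,4,3,-1,-2)$ is decreasing, so no bumping is possible, and deleting one term cannot make it terminal. However, (W2) turns it into $(\dots,4,3,-1,2)$, which sheds $-1$ and leaves $(\dots,4,3,2)$. Thus $I(f)=I(1,1,\emptyset)$.

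We can compute the same annihilator by Theorem~\ref{Tsuper}, regarding $\mathfrak{sp}(\infty)$ as the superalgebra of type $D$ with all indices odd. The rules give
$$0^\infty\,\overline3\,\overline3\ \to\ 0^\infty(-1)^3\,\overline3\ \to\ 0^\infty\,\overline0\,(-2)^3\ \to\ 0^\infty(-2)^3.$$
Now $u^1=(\dots,4,3,0,-1,-2)$, and its double has defect $3$. So $r=g=1$ again. The two answers agree, since changing the parity of $V$ exchanges the factors ${\rm S}(V)$ and $\Lambda(V)$.

\end{document}
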